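\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title{Large time gradient estimates for the planar kinetic Brownian motion via regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large time gradient estimates of Arnaudon, Bénéfice, Bonnefont and Féral for the semigroup $P_T$ of the kinetic Brownian motion in the plane. We integrate by parts at time $1$ only. The resulting weight is then averaged over successive cycles of the velocity, which can be permuted without moving the end point of the path. This gives the optimal rate $T^{-1/2}$ for the whole gradient, with a control by $(P_T|f|^p)^{1/p}$ for every $p>1$, whether the angle lives on the circle or on the line. It improves the earlier horizontal rates $T^{-1/4}$ and $T^{-1/2}\ln T$. A reverse Poincaré inequality and the Liouville property follow.
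\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The kinetic Brownian motion in the plane describes a particle which moves at unit speed and whose direction is a Brownian motion on the circle $\bbS=\R/2\pi\Z$. Its generator is
\begin{equation}\label{EL}
L=\frac12\partial_u^2+\cos(u)\,\partial_{z_1}+\sin(u)\,\partial_{z_2},
\end{equation}
where $u$ is the angle and $z=z_1+iz_2$ the position. It acts on $\bbS\times\CC$, and also on the lift $\R\times\CC$. We refer to Angst, Bailleul and Tardif~\cite{ABT} for this process on a general manifold. We are concerned with the decay of the gradient of its semigroup $P_T$ as $T\to\infty$.

This question was studied by Arnaudon, Bénéfice, Bonnefont and Féral~\cite{ABBF}. Their Theorem~5.1 states that, for $p\in(1,\infty]$, $T$ large and $v=(v_\R,v_\CC)$,
\begin{equation}\label{Eold}
|(d_xP_Tf,v)|\le C_p\,(P_T|f|^p(x))^{1/p}\left(\frac{|v_\R|}{T^{1/4}}+\frac{|v_\CC|}{\sqrt T}\right).
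\end{equation}
For $p=\infty$, their Theorem~5.2 improves the horizontal rate $T^{-1/4}$ to $T^{-1/2}$ on $\bbS\times\CC$, and to $T^{-1/2}(1+\ln T)$ on $\R\times\CC$. They integrate by parts on the whole interval $[0,T]$. They must therefore bound the inverse of the rescaled Malliavin matrix uniformly in $T$, which they do by proving sub-Gaussian bounds for the densities of oscillating integrals. Two further arguments, an adapted Bismut formula and a reflection coupling, then deal with the horizontal direction.

Other large time results are of a different kind. Baudoin and Tardif~\cite{BT} prove exponential convergence when the base manifold satisfies a Poincaré inequality. Bouin and Frouvelle~\cite{BF} obtain algebraic decay of Sobolev norms in $\R^d$ by hypocoercivity. On Lie groups of polynomial growth, Alexopoulos~\cite{Alex} and Dungey~\cite{Dungey} prove Gaussian gradient bounds for centred sub-Laplacians with drift. They require Hörmander's condition to hold without the drift, which excludes $L$. The estimates of~\cite{Dungey} for convolution powers, applied to the kernel at time $1$, may offer another route to the case $p=\infty$; we have not pursued it.

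Our starting point is a classical fact of information theory, going back to Stam~\cite{Stam} and Blachman~\cite{Blachman}; see also~\cite[Lemma~3.1]{JB} and, for higher moments, Bobkov~\cite{Bobkov}. The score of a sum of $n$ i.i.d.\ variables is the conditional expectation of the average of their scores, so it is of order $n^{-1/2}$. In the same spirit, Wang~\cite[Theorem~3.1]{Wang} obtains a derivative formula for jump processes whose weight is an average over the jumps. We combine this averaging with Doeblin's method of cutting a Markov path into i.i.d.\ cycles. The observation which makes the proof short is that the cycles are exchangeable given the end point. Thus \emph{any} centred weight carried by the first cycle can be averaged, including the weight for the horizontal derivative, although a change of the initial angle does not act as a translation.

\subsection{Organisation and results}

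In Section~\ref{S2} we introduce the process $X_t^x$ and prove an integration by parts formula in fixed time (Theorem~\ref{TIPP}). The formula is that of~\cite[Theorem~2.3]{ABBF}, and it is an instance of the standard Malliavin method. We include a complete proof, in which the dependence of the constants on time plays no role.

Section~\ref{S3} contains the large time argument. Proposition~\ref{PAv} shows that a centred weight depending on the path up to time $1$ can be replaced, when tested against functions of the position and angle at time $T$, by a weight of size $T^{-1/2}$.

Section~\ref{S4} puts the two together. Our main result, Theorem~\ref{TMain}, states that on both spaces, for all $p\in(1,\infty]$ and $T\ge1$,
\[
|(d_xP_Tf,v)|\le C_p\,(P_T|f|^p(x))^{1/p}\,\frac{|v|}{\sqrt T}.
\]
This contains Theorems~5.1 and~5.2 of~\cite{ABBF}, and the rate is optimal (Remark~\ref{ROpt}). The Liouville property, Theorem~5.3 of~\cite{ABBF}, is recovered in Theorem~\ref{TLiou}.

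No result of~\cite{ABBF} is used. In particular we neither need nor reprove the limit theorems obtained there for oscillating integrals and for the Malliavin dual. Apart from basic properties of Brownian motion, we use only the duality formula~\eqref{Edual} and the moment inequality~\eqref{EMZ}.

\section{The model and integration by parts in fixed time}\label{S2}

\subsection{The model and its lift}

Let $(B_t)_{t\ge0}$ be a real Brownian motion started at $0$, with filtration $(\F_t)$. We identify $\R\times\CC$ with the Euclidean space $\R^3$ of column vectors and write $*$ for transposition. The $L^q(\PP)$ norm is denoted by $\|\cdot\|_q$. Set
\[
Z_t=\int_0^te^{iB_s}\,ds,\qquad X_t=(B_t,Z_t),\qquad R_u(v_\R,v_\CC)=(v_\R,e^{iu}v_\CC).
\]
The kinetic Brownian motion started at $x=(u,z)\in\R\times\CC$ and its semigroup are
\begin{equation}\label{EX}
X_t^x=x+R_uX_t=(u+B_t,\;z+e^{iu}Z_t),\qquad P_tf(x)=\E[f(X_t^x)].
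\end{equation}
Functions on $\bbS\times\CC$ are functions on $\R\times\CC$ which are $2\pi$-periodic in $u$. It is therefore enough to work on the lift.

\subsection{The Malliavin matrix}

Fix $T>0$. The reduced Malliavin matrix is
\[
\cC_T=\int_0^Ta_ta_t^*\,dt,\qquad\text{where}\quad a_t=(1,-iZ_t)\in\R^3 .
\]
The next lemma is a special case of the estimate behind the probabilistic proof of Hörmander's theorem, see~\cite{Hairer}. For our model, the deterministic part of that argument is enough.

\begin{lemma}\label{LInv}
The matrix $\cC_T$ is a.s.\ invertible, and $\|\cC_T^{-1}\|$ has moments of all orders.
\end{lemma}

\begin{proof}
Let
\[
\rho=\min\Big(1,\max_{t\le T}|B_t|\Big),\qquad K=\sup_{0\le s<t\le T}\frac{|B_t-B_s|}{(t-s)^{1/3}}.
\]
By Kolmogorov's criterion, $K$ has moments of all orders. So does $1/\rho$: for $\ve<1$ and any integer $N\ge1$, independence of the increments gives
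$\PP(\rho\le\ve)\le\PP(|B_{T/N}|\le2\ve)^N\le c_{N,T}\,\ve^N$.
It thus suffices to prove the pathwise bound
\begin{equation}\label{Epath}
\|\cC_T^{-1}\|\le c_T\,(1+K^9\rho^{-11}).
\end{equation}
Take a unit vector $w=(w_0,re^{i\theta})$ with $r\ge0$. Then
\[
w^*\cC_Tw=\int_0^Ty(t)^2\,dt,\qquad y(t)=w_0+r\int_0^t\sin(B_s-\theta)\,ds.
\]
If $r\le r_0:=1/(2+2T)$, then $|y|\ge1-r-rT\ge1/2$, so that $w^*\cC_Tw\ge T/4$.

Suppose $r>r_0$. The range of $B$ on $[0,T]$ contains a closed interval of length $\rho\le1$. Hence some $B_{t_0}$ is at distance at least $\rho/2$ from $\theta+\pi\Z$, and $|\sin(B_{t_0}-\theta)|\ge\rho/4$. Put $\ell=(\rho/(8K))^3$, and note that $\ell\le T$ because $\rho\le KT^{1/3}$. Let $I\subset[0,T]$ be a closed interval of length $\ell$ containing $t_0$. On $I$ we have $|B_t-B_{t_0}|\le\rho/8$, so $y'$ keeps its sign and $|y'|\ge r_0\rho/8$. If $t_1$ minimises $|y|$ on $I$, it follows that $|y(t)|\ge(r_0\rho/8)|t-t_1|$ on $I$. Therefore
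\[
w^*\cC_Tw\ge\Big(\frac{r_0\rho}{8}\Big)^2\frac{\ell^3}{12},
\]
and~\eqref{Epath} follows.
\end{proof}

\subsection{The integration by parts formula}

Let $D$ be the Malliavin derivative on $[0,T]$, with domain $\DD^{1,2}$. It is a closed operator and obeys the chain rule. For $F\in\DD^{1,2}$ and any bounded, continuous, adapted process $k$, one has
\begin{equation}\label{Edual}
\E\Big[F\int_0^Tk_s\,dB_s\Big]=\E\Big[\int_0^Tk_s\,D_sF\,ds\Big];
\end{equation}
see~\cite[Sections~1.2 and~1.3]{Nualart}. For $s\le t$ we have $D_sB_t=1$ and $D_sZ_t=i(Z_t-Z_s)$. The entries of $\cC_T$ are thus in $\DD^{1,2}$, with
\[
D_s\cC_T=\int_s^T\big(b_{s,t}\,a_t^*+a_t\,b_{s,t}^*\big)\,dt,\qquad b_{s,t}=(0,Z_t-Z_s).
\]
Since $|Z_t|\le t$, the quantities $a_s$, $\cC_T$ and $D_s\cC_T$ are bounded by constants depending only on $T$. By Lemma~\ref{LInv}, the $\F_T$-measurable random vector
\begin{equation}\label{EH}
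H_T=\cC_T^{-1}\int_0^Ta_s\,dB_s+\int_0^T\cC_T^{-1}(D_s\cC_T)\,\cC_T^{-1}a_s\,ds
\end{equation}
has moments of all orders.

\begin{theorem}\label{TIPP}
Let $T>0$ and let $f$ be a bounded Borel function. Then $P_Tf$ is of class $C^1$ and, for every $x=(u,z)$,
\begin{equation}\label{EIPP}
\nabla P_Tf(x)=R_u\,\E[f(X_T^x)H_T].
\end{equation}
In particular, taking $f=1$, we have $\E[H_T]=0$.
\end{theorem}

\begin{proof}
\underline{Step 1.} Assume that $f\in C^1_b$. Put $F=f(X_T^x)$ and $\xi=R_{-u}\nabla_x[f(X_T^x)]$. The vector $\xi$ is bounded and $\nabla P_Tf(x)=R_u\E[\xi]$. By~\eqref{EX}, the vector $D_sX_T^x=(1,ie^{iu}(Z_T-Z_s))$ is also the derivative of $x\mapsto X_T^x$ in the direction $R_ua_s$. Hence $D_sF=a_s^*\xi$, and
\[
\int_0^Ta_s\,D_sF\,ds=\cC_T\,\xi .
\]
For $\ve>0$ let $Q_\ve=(\cC_T+\ve\,\mathrm{Id})^{-1}$. By the chain rule, the entries of $FQ_\ve$ are in $\DD^{1,2}$, and $D_sQ_\ve=-Q_\ve(D_s\cC_T)Q_\ve$. Applying~\eqref{Edual} entry by entry gives
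\[
\E\Big[FQ_\ve\int_0^Ta_s\,dB_s\Big]=\E[Q_\ve\cC_T\,\xi]-\E\Big[F\int_0^TQ_\ve(D_s\cC_T)Q_\ve a_s\,ds\Big].
\]
As $\|Q_\ve\|\le\|\cC_T^{-1}\|$, we may let $\ve\to0$ by dominated convergence. We obtain $\E[\xi]=\E[FH_T]$, which is~\eqref{EIPP}.

\underline{Step 2.} Denote by $\Phi_f(x)$ the right hand side of~\eqref{EIPP}. The identity
\[
P_Tf(x+v)-P_Tf(x)=\int_0^1v^*\Phi_f(x+rv)\,dr
\]
holds for $f\in C_b^1$, hence for all bounded Borel $f$ by the monotone class theorem. In particular $P_T$ maps bounded Borel functions to continuous ones, and it only remains to show that $\Phi_f$ is continuous. If $g$ is bounded and continuous, then $\Phi_g$ is continuous and
\[
|\Phi_f-\Phi_g|\le\|H_T\|_2\,\big(P_T|f-g|^2\big)^{1/2}.
\]
Given $x$, we can choose $g$ so that the right hand side is as small as we wish at $x$. Being continuous, it is then small near $x$. So $\Phi_f$ is continuous at $x$.
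\end{proof}

By Fubini's theorem, $H_T^*R_{-u}v$ is the weight $-\delta h$ computed in~\cite[Theorem~2.3]{ABBF}. Our large time estimates use Theorem~\ref{TIPP} with $T=1$ only.

\section{Regeneration and averaging of weights}\label{S3}

We cut the path at the stopping times
\[
\tau_0=0,\qquad\tau_k=\inf\{t\ge\tau_{k-1}+1:\ B_t\in2\pi\Z\},\quad k\ge1 .
\]
The variable $\tau_1-1$ is at most the exit time of $(B_{1+t}-B_1)_{t\ge0}$ from $(-2\pi,2\pi)$. So $\tau_1$ has moments of all orders, and we set $m=\E[\tau_1]$. Write
\[
B^k_t=B_{\tau_{k-1}+t}-B_{\tau_{k-1}},\qquad t\ge0.
\]

Let $G=\varphi\big((B_t)_{t\le1}\big)$ be a random vector, with $\varphi$ Borel, and let $G_k=\varphi\big((B^k_t)_{t\le1}\big)$ be its copy in the $k$-th cycle. Thus $G_1=G$. For $T\ge1$ we define
\begin{equation}\label{EW}
W_T=\one_{\{\tau_n\le T\}}\,\frac1n\sum_{k=1}^nG_k+\one_{\{\tau_n>T\}}\,G,\qquad n=\max\Big(1,\Big\lfloor\frac T{2m}\Big\rfloor\Big).
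\end{equation}

\begin{proposition}\label{PAv}
Assume that $G$ is centred and has moments of all orders. Then, for all $T\ge1$ and all bounded Borel functions $g$,
\begin{equation}\label{Eswap}
\E[g(X_T)\,G]=\E[g(X_T)\,W_T].
\end{equation}
Moreover, for every $q\in[1,\infty)$ there is a constant $A_q$, independent of $T\ge1$, such that
\begin{equation}\label{Esize}
\|W_T\|_q\le\frac{A_q}{\sqrt T}.
\end{equation}
\end{proposition}

We shall use the following consequence of the Marcinkiewicz--Zygmund inequality~\cite[Section~10.3]{CT} and Minkowski's inequality. If $q\ge2$ and $Y_1,\dots,Y_n$ are i.i.d.\ centred random vectors, then
\begin{equation}\label{EMZ}
\|Y_1+\dots+Y_n\|_q\le c_q\sqrt n\,\|Y_1\|_q ,
\end{equation}
where $c_q$ depends only on $q$ and the dimension.

\begin{proof}[Proof of Proposition~\ref{PAv}]
Let $\Delta_k=(\tau_k-\tau_{k-1},\,X_{\tau_k}-X_{\tau_{k-1}})$. Since $e^{iB_{\tau_{k-1}}}=1$, we have
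\[
\tau_k-\tau_{k-1}=\inf\{t\ge1:B^k_t\in2\pi\Z\},\qquad Z_{\tau_k}-Z_{\tau_{k-1}}=\int_0^{\tau_k-\tau_{k-1}}e^{iB^k_s}\,ds.
\]
So the pair $(\Delta_k,G_k)$ is a function of $B^k$, and this function does not depend on $k$. The pair is $\F_{\tau_k}$-measurable because $\tau_k\ge\tau_{k-1}+1$, while $B^k$ is a Brownian motion independent of $\F_{\tau_{k-1}}$. Hence the pairs $(\Delta_k,G_k)$, $k\ge1$, are i.i.d.

Put $\psi(t,y)=\one_{\{t\le T\}}P_{T-t}\,g(y)$. The strong Markov property at $\tau_n$ gives, for $k\le n$,
\[
\E\big[g(X_T)\,\one_{\{\tau_n\le T\}}\,G_k\big]=\E\big[\psi(\tau_n,X_{\tau_n})\,G_k\big]=\E\big[\psi(\Delta_1+\dots+\Delta_n)\,G_k\big].
\]
By symmetry, the last expression does not depend on $k$. Its value for $k=1$ therefore equals its average over $k\le n$. Adding $\E[g(X_T)\one_{\{\tau_n>T\}}G]$ to both yields~\eqref{Eswap}.

For~\eqref{Esize} we may assume $q\ge2$. We may also assume $T\ge2m$, since otherwise $W_T=G$. Then $T/4\le nm\le T/2$, and in particular $\one_{\{\tau_n>T\}}\le\frac2T|\tau_n-nm|$. We apply~\eqref{EMZ} to the $G_k$ and to the variables $\tau_k-\tau_{k-1}-m$. With the Cauchy--Schwarz inequality, this gives
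\[
\|W_T\|_q\le\frac{c_q}{\sqrt n}\,\|G\|_q+\frac{2c_{2q}\sqrt n}{T}\,\|\tau_1-m\|_{2q}\,\|G\|_{2q}\le\frac{A_q}{\sqrt T}.\qedhere
\]
\end{proof}

\section{Gradient estimates of the semigroup in large time}\label{S4}

From now on, $W_T$ is the weight~\eqref{EW} built from $G=H_1$, where $H_1$ is given by~\eqref{EH}. The following theorem holds both on $\R\times\CC$ and on $\bbS\times\CC$.

\begin{theorem}\label{TMain}
For all $T\ge1$, all bounded Borel functions $f$ and all $x=(u,z)$,
\begin{equation}\label{EBis}
\nabla P_Tf(x)=R_u\,\E[f(X_T^x)\,W_T].
\end{equation}
For every $p\in(1,\infty]$ there is a constant $C_p$, depending only on $p$, such that
\begin{equation}\label{EGrad}
|\nabla P_Tf(x)|\le\frac{C_p}{\sqrt T}\,\big(P_T|f|^p(x)\big)^{1/p},
\end{equation}
where the last factor is read as $\|f\|_\infty$ if $p=\infty$. In particular, we have the reverse Poincaré inequality
\begin{equation}\label{ERP}
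|\nabla P_Tf|^2\le\frac{C_2^2}{T}\,\big(P_T(f^2)-(P_Tf)^2\big).
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{TIPP} at time $1$ to the function $P_{T-1}f$. As $H_1$ is $\F_1$-measurable, the Markov property gives
\[
\nabla P_Tf(x)=R_u\,\E[P_{T-1}f(X_1^x)\,H_1]=R_u\,\E[f(X_T^x)\,H_1].
\]
The vector $H_1$ is centred and has moments of all orders. Also $f(X_T^x)=g(X_T)$ with $g(y)=f(x+R_uy)$. So~\eqref{EBis} follows from~\eqref{Eswap}. Hölder's inequality and~\eqref{Esize} then give~\eqref{EGrad} with $C_p=A_q$, where $1/p+1/q=1$. For~\eqref{ERP} at a point $x$, apply~\eqref{EGrad} with $p=2$ to $f$ minus the constant $P_Tf(x)$.
\end{proof}

\begin{remark}
Comparing~\eqref{EIPP} and~\eqref{EBis} shows that $\E[H_T\,|\,X_T]=\E[W_T\,|\,X_T]$. Hence $\|\E[H_T\,|\,X_T]\|_q\le A_qT^{-1/2}$ for every $q<\infty$. This confirms the expectation of~\cite[Remark~2]{ABBF} that conditioning the Malliavin dual on the end point gives the optimal rate. Likewise, Proposition~\ref{PAv} with $G=B_1$ gives $\|\E[B_1\,|\,X_T]\|_q=O(T^{-1/2})$, an $L^q$ version of the bound suggested in~\cite[Remark~3]{ABBF}.
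\end{remark}

\begin{remark}\label{ROpt}
The rate in~\eqref{EGrad} is optimal for every $p$ and on both spaces, for the horizontal as well as the vertical derivative. Indeed, Itô's formula gives $Z_T=2(1-e^{iB_T})+2i\int_0^Te^{iB_s}dB_s$, so $\|Z_T\|_4=O(\sqrt T)$. For $h(u,z)=z_2$ we have
\[
P_Th(u,z)=z_2+2(1-e^{-T/2})\sin u,
\]
so $\partial_uP_Th(0)$ and $\partial_{z_2}P_Th(0)$ are both at least $1/2$ when $T\ge1$. Formula~\eqref{EBis} applies to $h$ by truncation, because $|Z_T|\le T$. Let $f=\sin(\lambda h)$ with $\lambda>0$. Since $|\sin s-s|\le s^2$,
\[
|\nabla P_Tf(0)-\lambda\nabla P_Th(0)|\le\lambda^2\,\|Z_T\|_4^2\,\|W_T\|_2\le C\lambda^2\sqrt T
\]
for an absolute constant $C$. With $\lambda=1/(4C\sqrt T)$, both $\partial_uP_Tf(0)$ and $\partial_{z_2}P_Tf(0)$ are at least $1/(16C\sqrt T)$, while $\|f\|_\infty\le1$.
\end{remark}

We end with the Liouville property for the operator~\eqref{EL}.

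\begin{theorem}\label{TLiou}
A bounded function $f$ of class $C^2$ on $\R\times\CC$ or on $\bbS\times\CC$ such that $Lf=0$ is constant.
\end{theorem}

\begin{proof}
By Itô's formula, $f(X_t^x)$ is a bounded local martingale, hence a martingale. Thus $f=P_Tf$, and~\eqref{EGrad} gives $|\nabla f|\le C_\infty\|f\|_\infty T^{-1/2}$ for all $T\ge1$. Letting $T\to\infty$ shows that $\nabla f=0$.
\end{proof}

\end{document}
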